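\documentclass[a4paper]{amsart}
\usepackage{times}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Prob}{Problem}

\newcommand{\Lg}{\mathcal{L}}
\newcommand{\FO}{\mathcal{L}_{\omega\omega}}
\newcommand{\FOm}{\mathcal{L}_{\omega\omega}^{-}}
\newcommand{\mA}{\mathfrak{A}}
\newcommand{\mB}{\mathfrak{B}}
\newcommand{\mM}{\mathfrak{M}}

\title{A short proof of the maximality of logic without identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Badia, Caicedo, and Noguera proved that no proper extension of $\FOm$, first-order logic without identity, has the compactness, L\"owenheim--Skolem, and weak isomorphism properties. This note gives a short, self-contained proof for arbitrary vocabularies. Compactness is applied to atomic formulas instead of symbols, which removes functions and constants from the back-and-forth argument. Two structures and all the relations between them are then placed on one Cartesian product, which removes every comparison of infinite cardinalities.

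\bigskip

\noindent{\bf Math Subject Classification:} 03B10, 03C95
\end{abstract}

\maketitle

\section{Introduction}

Lindstr\"om's first theorem~\cite{lin} says that first-order logic $\FO$ cannot be strengthened without losing compactness or the L\"owenheim--Skolem property. The identity-free fragment $\FOm$ can be so strengthened, simply by restoring identity. Badia, Caicedo, and Noguera~\cite[Thm.~6]{BCN} showed that it becomes maximal once invariance under the weak isomorphisms of Casanovas, Dellunde, and Jansana~\cite{CDJ} is also required:\footnote{Numbered references to~\cite{BCN} follow the arXiv version of March 2022.}
\[
\text{L\"owenheim--Skolem}\ +\ \text{Compactness}\ +\ \text{Weak isomorphism}.
\]

Their proof adapts Lindstr\"om's method, for which see also~\cite{flum,BCV,otto}. They first prove an upwards L\"owenheim--Skolem lemma and a finite dependence lemma, and import the back-and-forth theory of~\cite{CDJ}. They then move two structures to a common infinite universe, enumerate the finite partial weak isomorphisms by its elements, and describe a back-and-forth system indexed by an order, with separate axioms for relations, functions, and constants.

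The aim of this note is to prove the same theorem with much less. We keep Lindstr\"om's strategy and make three changes.
\begin{itemize}
\item The first use of compactness selects finitely many \emph{atomic formulas}, rather than finitely many symbols. From then on terms play no role, and a single axiom describes a round of the back-and-forth game.
\item Structures $\mA$ and $\mB$ are compared on the universe $A\times B\times\mathcal{P}(A\times B)$. Without identity, the first two projections change nothing that the logic can detect, and the third gives a name to every relation between $A$ and $B$. Nothing has to be counted, and finite structures need no special care.
\item Each round of the game has its own unary predicate, so there is no order and no descending sequence of constants.
\end{itemize}
We have not seen the first two devices used for this theorem; the third is routine. The remaining ingredients are known, and we include their proofs. Applying compactness to two copies of the vocabulary is standard~\cite{flum} and occurs in~\cite[Lem.~5]{BCN}. Coding partial isomorphisms by a ternary predicate, and merging the levels of the system before passing to a countable model, are also taken from the proof in~\cite{BCN}. Pulling a structure back along a surjection is the classical construction behind~\cite[Lem.~3]{BCN}. Lemma~\ref{game} below is one half of Fra\"iss\'e's theorem~\cite{fra}, proved with Hintikka's formulas~\cite{hin}; its identity-free theory is developed in~\cite[\S4]{CDJ}.

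As in~\cite{BCN}, \emph{abstract logics} are those of~\cite[Def.~II.1.1.1]{BF}, and structures are one-sorted with non-empty universes. Vocabularies may have any size and may contain relation, function, and constant symbols. We use only that sentences remain sentences in larger vocabularies, that their truth is unaffected by expanding a structure, and that the logic is closed under renaming, negation, and conjunction. The notation $\Lg\leq\Lg'$ means that every sentence of $\Lg$ has an equivalent in $\Lg'$ over the same vocabulary. When $\FOm\leq\Lg$, we regard sentences of $\FOm$ as sentences of $\Lg$.\footnote{Empty conjunctions and disjunctions count as sentences of $\FOm$. This matters only for vocabularies without relation symbols, which would otherwise have no identity-free sentences.}

In \S\ref{pre} we give the definitions and two facts about weak isomorphisms. The proof of the theorem occupies \S\ref{main}, and \S\ref{con} records a question that it leaves open.

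\section{Preliminaries}\label{pre}

Throughout, atomic formulas are identity-free but may contain arbitrary terms. Let $\mA$ and $\mB$ be $\tau$-structures. A relation $r\subseteq A\times B$ is \emph{full} if its domain is $A$ and its range is $B$. It \emph{preserves} a formula $\alpha(x_1,\dots,x_\ell)$ if
\[
\mA\models\alpha[a_1,\dots,a_\ell]\iff\mB\models\alpha[b_1,\dots,b_\ell]
\]
whenever $(a_1,b_1),\dots,(a_\ell,b_\ell)\in r$. It preserves a set of formulas if it preserves each member.

A \emph{weak isomorphism} (a relativeness correspondence in~\cite[Def.~2.5]{CDJ}) is a full relation that preserves $Rx_1\dots x_\ell$ for each relation symbol $R$, contains $(c^{\mA},c^{\mB})$ for each constant $c$, and, for each function symbol $f$, contains $(f^{\mA}(\bar a),f^{\mB}(\bar b))$ whenever it contains all the pairs $(a_i,b_i)$. We write $\mA\sim\mB$ if there is one.

The theorem concerns the following properties of a logic $\Lg$:
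\begin{itemize}
\item \emph{Compactness property}: a set of $\Lg(\tau)$-sentences has a model provided that each of its finite subsets does.
\item \emph{L\"owenheim--Skolem property}: a single $\Lg(\tau)$-sentence with an infinite model has a countable one. Hence every satisfiable sentence has a model that is at most countable.
\item \emph{Weak isomorphism property}: if $\mA\sim\mB$, then $\mA$ and $\mB$ satisfy the same sentences of $\Lg$.
\end{itemize}

\begin{Pro}\label{weak}
Let $\mA$ and $\mB$ be $\tau$-structures.
\begin{itemize}
\item[(i)] If a full relation $r\subseteq A\times B$ preserves all atomic formulas, then $\mA\sim\mB$.
\item[(ii)] For every surjection $h\colon D\to A$ there is a $\tau$-structure $h^*\mA$ with universe $D$ such that the graph of $h$ preserves all atomic formulas. In particular, $h^*\mA\sim\mA$.
\end{itemize}
\end{Pro}

\begin{proof}
(i) Take all pairs $(t^{\mA}[\bar a],t^{\mB}[\bar b])$, where $t$ is a term and $(a_i,b_i)\in r$ for all $i$. This relation contains $r$ and the pairs of constants, and is closed under the functions. It preserves each $Rx_1\dots x_\ell$ because $r$ preserves each $Rt_1\dots t_\ell$.

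(ii) Interpret relation symbols by inverse images under $h$. Let $f(\bar d)$ be any preimage of $f^{\mA}(h\bar d)$, and likewise for constants. Then $h$ commutes with all terms, so it preserves all atomic formulas. Now apply (i).
\end{proof}

\section{The maximality result}\label{main}

We need one lemma about first-order formulas. For a finite set $\Theta$ of formulas and $S\subseteq\Theta$, put
\[
\delta_{S,\Theta}=\bigwedge_{\theta\in S}\theta\ \wedge\bigwedge_{\theta\in\Theta\setminus S}\neg\theta .
\]

\begin{Lem}\label{game}
Let $F$ be a finite set of atomic $\tau$-formulas and let $n<\omega$. There is a finite set $\Theta$ of $\FOm(\tau)$-sentences with the following property. If\/ $\mA$ and\/ $\mB$ agree on $\Theta$, then there are $P_0,\dots,P_n\subseteq\mathcal{P}(A\times B)$ such that $P_0\neq\emptyset$ and, for all $k<n$ and $r\in P_k$:
\begin{itemize}
\item[(a)] $r$ preserves $F$;
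\item[(b)] for all $a\in A$ and $b\in B$, some $s\in P_{k+1}$ contains $r$ and has $a$ in its domain and $b$ in its range.
\end{itemize}
\end{Lem}

\begin{proof}
Let $F_j$ be the finite set of formulas obtained from members of $F$ by replacing all their variables by variables among $x_1,\dots,x_j$. Put $\Theta_{2n}=F_{2n}$ and, going downwards,
\[
\Theta_j=F_j\cup\{\exists x_{j+1}\,\delta_{S,\Theta_{j+1}}\mid S\subseteq\Theta_{j+1}\},\qquad \Theta=\Theta_0 .
\]
Say that $\bar a\in A^j$ and $\bar b\in B^j$ \emph{match} if they satisfy the same members of $\Theta_j$. Let $P_k$ consist of the relations $\{(a_i,b_i)\mid 1\leq i\leq 2k\}$ given by matching $2k$-tuples. The empty tuples match, so $P_0\neq\emptyset$, and (a) holds because $F_{2k}\subseteq\Theta_{2k}$.

Suppose that $\bar a$ and $\bar b$ are matching $j$-tuples, $j<2n$, and $a\in A$. Let $S$ be the set of members of $\Theta_{j+1}$ satisfied by $\bar aa$. Then $\bar a$ satisfies $\exists x_{j+1}\,\delta_{S,\Theta_{j+1}}$, hence so does $\bar b$, and any witness extends $\bar b$ to a tuple matching $\bar aa$. The same holds with $\mA$ and $\mB$ interchanged. One extension of each kind gives (b).
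\end{proof}

\begin{Thm}[Badia, Caicedo, and Noguera]\label{thm}
Every abstract logic $\Lg\geq\FOm$ with the compactness, L\"owenheim--Skolem, and weak isomorphism properties satisfies $\Lg\leq\FOm$.
\end{Thm}

\begin{proof}
Fix $\varphi\in\Lg(\tau)$. Let $\tau'$ be a disjoint copy of $\tau$, and denote renaming into $\tau'$ by a prime. A structure $\mM$ interpreting $\tau\cup\tau'$ carries two $\tau$-structures: its $\tau$-reduct $\mM_1$, and its $\tau'$-reduct renamed back to $\tau$, which we call $\mM_2$. Thus $\mM\models\varphi'$ iff $\mM_2\models\varphi$. Call a set $\Gamma$ of sentences \emph{sufficient} if $\Gamma\cup\{\varphi,\neg\varphi'\}$ has no model. By compactness, every sufficient set has a finite sufficient subset.

\smallskip
\emph{Step 1: finitely many atomic formulas suffice.}
Let $Z$ be a new binary predicate and, for each atomic $\tau$-formula $\alpha$, let
\[
\pi_\alpha(Z):=\ \forall\bar x\bar y\,\Bigl(\bigwedge_i Zx_iy_i\rightarrow\bigl(\alpha(\bar x)\leftrightarrow\alpha'(\bar y)\bigr)\Bigr).
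\]
In a model $\mM$ of all these sentences together with $\forall x\exists y\,Zxy$ and $\forall y\exists x\,Zxy$, Proposition~\ref{weak}(i) gives $\mM_1\sim\mM_2$. By the weak isomorphism property this set is sufficient. Passing to a finite sufficient subset, we obtain a finite set $F$ of atomic formulas such that
\begin{equation}\tag{$*$}\label{star}
\text{if }\mM\models\varphi\wedge\neg\varphi',\text{ then no full relation between $\mM_1$ and $\mM_2$ preserves $F$.}
\end{equation}

\smallskip
\emph{Step 2: finitely many rounds suffice.}
Let $G$ be a new ternary predicate. Write $G_p$ for the binary relation $\{(x,y)\mid Gpxy\}$, and $G_p\subseteq G_q$ for $\forall uv\,(Gpuv\rightarrow Gquv)$. For unary predicates $U$ and $V$, let $\beta(U,V)$ be the $\FOm$-sentence
\[
\forall p\,\Bigl(Up\rightarrow\Bigl[\,\bigwedge_{\alpha\in F}\pi_\alpha(G_p)\ \wedge\ \forall x\exists q\,\bigl(Vq\wedge G_p\subseteq G_q\wedge\exists y\,Gqxy\wedge\exists y\,Gqyx\bigr)\Bigr]\Bigr).
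\]
With new unary predicates $K_0,K_1,\dots$, define for $n\leq\omega$
\[
\Gamma_n=\{\exists p\,K_0p\}\cup\{\beta(K_k,K_{k+1})\mid k<n\}.
\]
We claim that $\Gamma_\omega$ is sufficient. If not, take a model of $\Gamma_\omega\cup\{\varphi,\neg\varphi'\}$ and interpret a new predicate $K$ as the union of the $K_k$. The result satisfies the single $\Lg$-sentence
\[
\varphi\wedge\neg\varphi'\wedge\exists p\,Kp\wedge\beta(K,K).
\]
By the L\"owenheim--Skolem property, this sentence has a model $\mM$ with universe $\{m_0,m_1,\dots\}$, repetitions allowed. Choose $p_0,p_1,\ldots\in K^{\mM}$ successively so that $G_{p_{i+1}}$ contains $G_{p_i}$ and has $m_i$ in both its domain and its range. The union of this chain is full. It preserves $F$, since any finitely many of its pairs lie in one $G_{p_i}$. This contradicts~\eqref{star} and proves the claim. Hence $\Gamma_n$ is sufficient for some finite $n$.

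\smallskip
\emph{Step 3: the product.}
Take $\Theta$ from Lemma~\ref{game} for this $F$ and $n$. Suppose that $\mA\models\varphi$ and that $\mB$ agrees with $\mA$ on $\Theta$, and let $P_0,\dots,P_n$ be as in the lemma. Let $h_1,h_2,h_3$ be the projections of
\[
M=A\times B\times\mathcal{P}(A\times B).
\]
Define $\mM$ on this set by $\mM_1=h_1^*\mA$, $\mM_2=h_2^*\mB$, and
\[
Gpxy\iff(h_1x,h_2y)\in h_3p,\qquad\quad K_kp\iff h_3p\in P_k .
\]
We check that $\mM\models\Gamma_n$. As $P_0$ is non-empty, so is $K_0$. Let $k<n$ and $p\in K_k$. Then $G_p$ preserves $F$, by (a) and Proposition~\ref{weak}(ii). Given $x\in M$, use (b) to extend $h_3p$ to some $s\in P_{k+1}$ with $h_1x$ in its domain and $h_2x$ in its range. Since $h_1$ and $h_2$ are onto, any $q$ with $h_3q=s$ is as required by $\beta(K_k,K_{k+1})$.

Now $\mM_1\sim\mA$ gives $\mM\models\varphi$, sufficiency of $\Gamma_n$ gives $\mM\models\varphi'$, and $\mM_2\sim\mB$ gives $\mB\models\varphi$. So every structure that agrees on $\Theta$ with a model of $\varphi$ is itself a model of $\varphi$. Therefore $\varphi$ is equivalent to the disjunction of those finitely many $\FOm(\tau)$-sentences $\delta_{S,\Theta}$, $S\subseteq\Theta$, that hold in some model of $\varphi$.
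\end{proof}

The argument never needs the finite weak dependence property of~\cite{BCN}. The statement~\eqref{star} concerns only two structures on the same universe, and that is the only situation in which it is applied. Moreover, the weak isomorphism property is used only for the sentence $\varphi$ itself. So the proof also gives the following.

\begin{Cor}\label{local}
Let $\Lg\geq\FOm$ be an abstract logic with the compactness and L\"owenheim--Skolem properties. Every sentence of $\Lg$ that is invariant under weak isomorphisms is equivalent to a sentence of $\FOm$.
\end{Cor}

For $\Lg=\FO$ this is essentially the preservation theorem~\cite[Cor.~2.10]{CDJ}, which is also recovered in~\cite{BCN}.

\begin{Rmk}
Negation is needed only to form $\neg\varphi'$. Suppose that $\Lg$ is as in Corollary~\ref{local} but not necessarily closed under negation, and that $\varphi,\psi\in\Lg(\tau)$ are invariant under weak isomorphisms and have no common model. With $\psi'$ in place of $\neg\varphi'$, the proof shows that no model of $\varphi$ agrees on $\Theta$ with a model of $\psi$. The final disjunction is then true in all models of $\varphi$ and false in all models of $\psi$. This is an identity-free counterpart of the separation form of Lindstr\"om's theorem~\cite{flum}.
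\end{Rmk}

\section{Conclusions}\label{con}

The proof uses compactness twice, to bound the atomic formulas and to bound the rounds, and it uses the L\"owenheim--Skolem property once. It therefore does not cover the second characterization in~\cite{BCN}, where compactness is replaced by recursive enumerability of the validities.

\begin{Prob}
Does that characterization have a comparably short proof, avoiding the axiomatization of the Leibniz congruence used in~\cite{BCN}?
\end{Prob}

\begin{thebibliography}{9}

\bibitem{BCN} G.~Badia, X.~Caicedo, and C.~Noguera. Maximality of logic without identity. \emph{The Journal of Symbolic Logic} 89(1):147--162, 2024. arXiv:2203.08722.

\bibitem{BF} J.~Barwise and S.~Feferman (eds.). \emph{Model-Theoretic Logics}. Springer, 1985.

\bibitem{BCV} J.~van Benthem, B.~ten Cate, and J.~V\"a\"an\"anen. Lindstr\"om theorems for fragments of first-order logic. \emph{Logical Methods in Computer Science} 5(3:3):1--27, 2009.

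\bibitem{CDJ} E.~Casanovas, P.~Dellunde, and R.~Jansana. On elementary equivalence for equality-free logic. \emph{Notre Dame Journal of Formal Logic} 37(3):506--522, 1996.

\bibitem{flum} J.~Flum. Characterizing logics. Chapter~III of~\cite{BF}.

\bibitem{fra} R.~Fra\"iss\'e. Sur quelques classifications des syst\`emes de relations. \emph{Publications Scientifiques de l'Universit\'e d'Alger, S\'erie A} 1:35--182, 1954.

\bibitem{hin} J.~Hintikka. Distributive normal forms in the calculus of predicates. \emph{Acta Philosophica Fennica} 6, 1953.

\bibitem{lin} P.~Lindstr\"om. On extensions of elementary logic. \emph{Theoria} 35:1--11, 1969.

\bibitem{otto} M.~Otto. Invariance and expressiveness: modal variations. arXiv:2611.26244, 2026.

\end{thebibliography}

\end{document}
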